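\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ha}{\mathcal{H}_\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\wt}{\widetilde}
\newcommand{\QED}{\hfill$\Box$\medskip}
\newcommand{\Proof}{\noindent\textbf{Proof.} }
\newcommand{\Proofof}[1]{\noindent\textbf{Proof of #1:} }

\title{\bf Extremes of Locally Stationary Chi-square Processes with Trend beyond the Integral Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

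\begin{document}
\maketitle

\noindent{\bf Abstract:}
Let $M$ be the supremum over an open interval of a locally stationary chi-square process minus a trend. Liu and Ji found the exact tail asymptotics of $M$ for trends that pass a Kolmogorov--Dvoretzky--Erd\H{o}s integral test. We find it for every ultimately monotone trend that makes $M$ finite. The process is assumed to be uniformly locally stationary in its natural time, and its correlation must tend to zero regularly, but no rate of decay is imposed. The tail is equivalent to the probability that an explicit Cox process, driven by a Brownian motion, is nonempty. As a consequence, finiteness of $M$ implies the formula of Liu and Ji for all such trends if and only if the correlation is $O(1/\ln t)$. For slower decay the tail can be arbitrarily heavy, and, outside a narrow range of decay rates, we give an explicit necessary and sufficient condition for their formula.

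\section{Introduction}

Goodness-of-fit statistics with an additive iterated-logarithm correction converge in law to the supremum over $(0,1)$ of a squared normalized Brownian bridge minus a trend; see \cite{DW}. Critical values at small significance levels are governed by the tail of this supremum. With this motivation, Liu and Ji \cite{LJ} studied the processes
\[
\chi_{\vk b}^2(t)=\sum_{i=1}^n b_i^2X_i^2(t),\qquad 1=b_1=\dots=b_k>b_{k+1}\ge\dots\ge b_n>0 .
\]
Here the $X_i$ are independent copies of a centered Gaussian process $X$ on $(0,1)$ with continuous paths, unit variance and correlation function $r$. It is assumed that $1-r(t,t+s)\sim C(t)K^2(|s|)$ as $s\to0$, locally uniformly in $t$, where $C$ is positive and continuous and $K$ is regularly varying at $0$ with index $\alpha/2\in(0,1]$.

Taking $f(t)=\int_{1/2}^tC^{1/\alpha}(s)\,ds$ as the time variable changes no supremum. It replaces $(0,1)$ by the open interval $E=(f(0),f(1))\ni0$ and $C^{1/\alpha}(t)\,dt$ by $dt$. We use this natural time throughout. Our standing assumptions on $\{X(t),t\in E\}$ are therefore
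\begin{equation}\label{LS}
\lim_{s\to0}\frac{1-r(t,t+s)}{K^2(|s|)}=1\quad\text{locally uniformly in }t\in E,
\end{equation}
and $|r(s,t)|<1$ for $s\ne t$. (The modulus is needed because $\chi^2_{\vk b}$ does not see the sign of $X$.) A \emph{trend} is a continuous function $g:E\to[0,\infty)$. As in \cite{LJ}, it is called \emph{admissible} if
\[
M=\sup_{t\in E}\bigl(\chi_{\vk b}^2(t)-g(t)\bigr)
\]
is a.s.\ finite. Let $q(u)$ be an asymptotic solution of $uK^2(q(u))=1$, let $\Ha$ be the Pickands constant, and put
\[
w(u)=\frac{u^{k/2-1}}{q(u)},\qquad \varphi(u)=w(u)e^{-u/2},\qquad
G_{\vk b}=\frac{2^{1-k/2}}{\Gamma(k/2)}\prod_{i=k+1}^n(1-b_i^2)^{-1/2}.
\]
The main theorem of \cite{LJ} states that
\begin{equation}\label{PRC}
J_g:=\int_Ee^{-g(t)/2}dt<\infty\qquad\text{and}\qquad \PP(M>u)\sim\Ha G_{\vk b}J_g\,\varphi(u),\quad u\to\infty .
\end{equation}
It assumes a uniform bound on the increments of $X$, monotonicity of $g$ near the infinite ends of $E$, and the integral test
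\begin{equation}\label{test}
I_g:=\int_E\varphi(1+g(t))\,dt<\infty .
\end{equation}
Liu and Ji also proved that \eqref{test} is necessary for admissibility when $r$ decays polynomially and the increments are nondegenerate. They expected this to hold under mild conditions.

The theory on compact index sets, for which see \cite{Pit94,Pit96}, has since been extended to Gaussian chaos with trend \cite{Bai} and to chi fields on manifolds \cite{Qiao}. On open intervals, Ji, Liu and Robert \cite{JLR} treated multiplicative weights, again under polynomial decay. For scalar stationary processes the integral test is known under polynomial decay \cite{QW} and under $r(t)=O(1/\ln t)$ \cite{PQ}. Mittal and Ylvisaker \cite{MY75,MY76} and McCormick \cite{McC} showed that maxima behave differently when the decay is slower, and limit laws for strongly dependent chi processes were obtained in \cite{SS,TH}. These results on strong dependence concern limit laws and almost sure growth. They do not give the tail of $M$, which is a small probability involving all time scales at once.

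In this paper we remove \eqref{test}. Theorem \ref{main} gives the exact asymptotics of $\PP(M>u)$ for every admissible, ultimately monotone trend, with no assumption on the rate at which $r$ tends to zero. To illustrate, suppose that $r(t)$ behaves like $(\ln t)^{-\beta}$ with $\beta<1$, that $w(u)=u^\gamma$ with $\gamma>0$, and that $g(t)=2\ln t+2\nu\ln\ln t$ for large $t$. The test \eqref{test} requires $\nu>1+\gamma$. We show that every real $\nu$ is admissible and that \eqref{PRC} holds exactly when $\nu>1+\beta\gamma$, and we find the asymptotics for all other $\nu$.

Section 2 contains the general formula, the criterion for \eqref{PRC} and this example. In Section 3 we determine when admissibility alone implies \eqref{PRC}. The proofs are in Section 4, and two Gaussian comparison lemmas are proved in the Appendix.

\section{Main Results}

For $x\in\R^n$ let $|x|$ be the Euclidean norm and $\|x\|^2=\sum_ib_i^2x_i^2$. By $\xi$ we denote a standard normal vector and by $W$ a standard Brownian motion, both in $\R^n$. We fix a version of $q$ that is smooth and decreasing on $[1,\infty)$, with $uq'(u)/q(u)\to-1/\alpha$; see \cite[Theorem 1.8.2]{BGT}.

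\medskip
\noindent\textbf{Condition A}: For some $T_0>0$, the trend is a nondecreasing function of $|t|$ on each half-line $\{\pm t\ge T_0\}$ contained in $E$.

\noindent\textbf{Condition B}: For some $d_0,M_0>0$, we have $1-r(s,t)\le M_0K^2(|t-s|)$ whenever $|t-s|\le d_0$.
\medskip

Condition \textbf{B} is the increment bound contained in Conditions B and D of \cite{LJ}. We first record a slight extension of their theorem. It needs neither monotonicity nor their extra assumption $K^2(t)=O(t^2)$ for $\alpha=2$, $k=1$.

\begin{prop}\label{first}
Assume \textbf{B}. Suppose that $E$ is a countable union of bounded intervals $I_j$ such that, with $g_j=1+\inf_{I_j}g$,
\[
\sum_j\bigl(|I_j|+q(g_j)\bigr)\varphi(g_j)<\infty .
\]
Then \eqref{PRC} holds. This is the case if $E$ is bounded, or if \textbf{A} and \eqref{test} hold.
\end{prop}

From now on $E$ is unbounded. When \eqref{test} fails, remote times can dominate the tail, so that an exact formula requires information about $X$ at those times.

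\medskip
\noindent\textbf{Condition U}: On every closed interval $E'$ of $\R$ contained in $E$, bounded or not, the convergence in \eqref{LS} is uniform, and $\sup\{|r(s,t)|:s,t\in E',\ |t-s|\ge d\}<1$ for all $d>0$.

\noindent\textbf{Condition L}: We have $r(s,t)\to0$ as $|t-s|\to\infty$, and the oscillation of $r$ on $\{T\le|t-s|\le2T\}$ is $o(1/\ln T)$ as $T\to\infty$.
\medskip

For stationary $X$ with $r(t)\to0$, Conditions \textbf{B} and \textbf{U} are automatic. Condition \textbf{L} then holds if $r(t)=o(1/\ln t)$, and also if $r'(t)=o(1/(t\ln t))$. It is a close relative of the condition in \cite{McC}. By Lemma \ref{aver} below, \textbf{L} provides a nonincreasing function $\rho:[0,\infty)\to[0,1/2]$ such that
\begin{equation}\label{rho}
r(s,t)=\rho(|t-s|)+o(1/\ln|t-s|),\qquad|t-s|\to\infty .
\end{equation}
Any such $\rho$ may be used in what follows. For $h\ge1$, $|v|\le1/2$ and $z\in\R^n$ define
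\[
\pi(h,v,z)=\PP\bigl(\|z+\sqrt{1-v}\,\xi\|^2>h\bigr),\qquad\lambda(h,v,z)=\Ha\frac{\pi(h,v,z)}{q(h)},
\]
and for $u\ge1$ let
\[
\Lambda(u)=\int_E\lambda\bigl(u+g(t),\,\rho(|t|),\,W(\rho(|t|))\bigr)\,dt .
\]
The following theorem is our main result.

\begin{theo}\label{main}
Assume \textbf{A}, \textbf{B}, \textbf{U} and \textbf{L}. Then one of the following holds.

(i) For all $u\ge1$, $\Lambda(u)=\infty$ a.s. In this case $M=\infty$ a.s.

(ii) For all $u\ge1$, $\Lambda(u)<\infty$ a.s. In this case $g$ is admissible and
\begin{equation}\label{cox}
\PP(M>u)\sim Q(u):=1-\EE e^{-\Lambda(u)},\qquad u\to\infty .
\end{equation}
\end{theo}

\begin{remark}
The quantity $Q(u)$ is the probability that a Cox process with total intensity $\Lambda(u)$ has a point. The vector $W(\rho(|t|))$ plays the role of the average of $(X_1,\dots,X_n)$ over $[0,t]$. No assumption is made on the size of $Q(u)$, which may tend to zero arbitrarily slowly; see Theorem \ref{thr}.
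\end{remark}

Next we derive deterministic statements from \eqref{cox}. Put
\[
\sigma(t)=2\rho(|t|)\ln^+|t|,\qquad E_x=\{t\in E:\sigma(t)\le x\},\qquad m(u,x)=\Ha G_{\vk b}\int_{E_x}\varphi(u+g(t))\,dt .
\]
The test \eqref{test} is replaced by the following weaker one.

\medskip
\noindent\textbf{Condition C$^*$}: $J_g<\infty$ and $\displaystyle\int_{\{t\in E:\ \sigma(t)\le u<g(t)\}}\varphi(g(t))\,dt=o(w(u))$ as $u\to\infty$.

\begin{theo}\label{crit}
Assume \textbf{A}, \textbf{B}, \textbf{U} and \textbf{L}.

(i) Condition \textbf{C}$^*$ is necessary for \eqref{PRC}.

(ii) It is also sufficient if $\sigma$ is bounded, or if
\begin{equation}\label{lll}
\sigma(t)/\ln\ln\ln|t|\to\infty,\qquad|t|\to\infty .
\end{equation}

(iii) If \eqref{lll} holds and $\int_{E_x}\varphi(1+g(t))\,dt=e^{o(x)}$ as $x\to\infty$, then $g$ is admissible and, for each $\ve\in(0,1)$,
\[
(1+o(1))\,m(u,(1-\ve)u)\le\PP(M>u)\le(1+o(1))\,m(u,(1+\ve)u).
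\]
\end{theo}

\begin{cor}\label{ex}
Let $X$ be stationary on $E=\R$ with
\[
r(t)=\bigl(1+\ln(1+|t|^\alpha/\beta)\bigr)^{-\beta},\qquad\beta>0,
\]
and suppose that $\gamma:=k/2-1+1/\alpha>0$. Let $g$ be a trend equal to $2\ln|t|+2\nu\ln\ln|t|$ for large $|t|$.

If $\beta\ge1$, then $g$ is admissible if and only if $\nu>1+\gamma$, and in that case \eqref{PRC} holds.

If $\beta<1$, then $g$ is admissible for all $\nu\in\R$ and
\[
\PP(M>u)\sim\Ha G_{\vk b}\,e^{-u/2}\times
\begin{cases}
J_g\,u^\gamma,&\nu>1+\beta\gamma,\\
(J_g+c_\nu)\,u^\gamma,&\nu=1+\beta\gamma,\\
c_\nu\,u^{p},&\nu<1+\beta\gamma,
\end{cases}
\]
where
\[
p=\frac{\gamma+1-\nu}{1-\beta},\qquad c_\nu=\frac{2^{\gamma+1}}{\gamma+1-\nu}\Bigl(\frac{\alpha^\beta}{2}\Bigr)^{p}.
\]
\end{cor}

Thus, for $\beta<1$ and $1<\nu\le1+\beta\gamma$, the trend is admissible and $J_g$ is finite, and yet \eqref{PRC} is false. At $\nu=1+\beta\gamma$ it has the right order and the wrong constant.

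\section{Further Results and Discussions}

The simplest statement one could hope for is that \eqref{PRC} holds whenever $M$ is finite. The next theorem identifies the processes for which this is true.

\begin{theo}\label{thr}
Assume \textbf{B}, \textbf{U} and \textbf{L}.

(i) Suppose that $\rho(t)\ln t$ is bounded as $t\to\infty$. Then, for every trend satisfying \textbf{A}, admissibility, the test \eqref{test} and the formula \eqref{PRC} are equivalent.

(ii) Suppose that $\limsup_{t\to\infty}\rho(t)\ln t=\infty$. Then, for every function $\ve(u)\to0$, there is an admissible trend satisfying \textbf{A} such that $\PP(M>u)\ge\ve(u)$ for all large $u$.
\end{theo}

\begin{remark}
a) Under polynomial decay, part (i) is essentially contained in \cite{LJ}. The rate $1/\ln t$ is that of the scalar integral test in \cite{PQ}. Part (ii) shows that the equivalence fails for every process in our class that violates this rate.

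b) Two limitations should be noted. First, \textbf{U} asks for more than the two-sided increment bounds used in \cite{LJ}, and \textbf{L} excludes correlations that oscillate with amplitude of order $1/\ln t$ or more. Without these conditions we prove only Proposition \ref{first}. Second, if $\sigma$ is unbounded and \eqref{lll} fails, we do not claim that \textbf{C}$^*$ is sufficient for \eqref{PRC}. The exact asymptotics in that range is still given by \eqref{cox}.
\end{remark}

\section{Proofs}

The letters $\CC$ and $c$ stand for positive constants whose values may change. A bold letter denotes the vector of $n$ independent copies of a scalar process, so that $\chi^2_{\vk b}=\|\vk X\|^2$. We have $\|x\|=\max_{e\in\mathcal D}\langle e,x\rangle\le|x|$, where $\mathcal D=\{e:\sum_ie_i^2/b_i^2\le1\}$ lies in the Euclidean unit ball. Indicators will be smoothed by the logistic functions $\ell_A(x)=1/(1+e^{-Ax})$. They satisfy $\ell_A'\le A\ell_A$, $|\ell_A''|\le A^2\ell_A$ and, for $A\ge3$, $\ell_A\le2\ell_3$.

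Note that $\pi(h,v,W(v))=\PP(\|W(1)\|^2>h\mid W(v))$ for $v\ge0$. Hence the classical tail formula for weighted chi-square variables \cite{Zol} gives
\begin{equation}\label{mean}
\EE\lambda(h,v,W(v))=\lambda(h,0,0)\sim\Ha G_{\vk b}\varphi(h),\qquad h\to\infty,
\end{equation}
and Nelson's hypercontractive inequality \cite{Nel} gives
\begin{equation}\label{hyp}
\bigl(\EE\,\pi(h,v,W(v))^p\bigr)^{1/p}\le\pi(h,0,0)^{1/(1+v(p-1))},\qquad p>1 .
\end{equation}
Since $\sqrt{1-r}$ is a metric, \eqref{LS} forces $K(s)\ge cs$ for small $s$. Thus $w\ge c$ on $[1,\infty)$. Regular variation gives $w(u+x)\le\CC w(u\vee(1+x))$, and so
\begin{equation}\label{sub}
\varphi(u+x)\le\CC\varphi(u)\varphi(1+x)\le\CC\varphi(u),\qquad u\ge1,\ x\ge0 .
\end{equation}

The first two lemmas concern the regime
\begin{equation}\label{reg}
h\to\infty,\qquad v\to0,\qquad|z|^2/h\to0 .
\end{equation}
Their assertions hold along arbitrary sequences of the parameters, and hence uniformly.

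\begin{lem}\label{one}
(i) For all $h\ge1$, $|v|\le1/2$ and $z$,
\[
\pi(h,v,z)\ge\pi(h,v,0),\qquad|\nabla_z\ln\pi|\le\CC\sqrt h,\qquad|\partial_v\ln\pi|\le\CC h .
\]
(ii) Let $V=z+\sqrt{1-v}\,\xi$ and $Y=\sqrt h\|V\|-h$. In the regime \eqref{reg},
\[
\pi=e^{-h/2+o(h)},\qquad\EE\bigl(|V|^2/h\mid Y>0\bigr)\to1,\qquad\partial_h\ln\pi\to-\tfrac12,\qquad\partial_h\ln\lambda\to-\tfrac12 .
\]
Moreover, $\PP(Y>y)\sim e^{-y}\pi$ for fixed $y$. Eventually $\PP(Y>y)\le e^{-y/2}\pi$ and $\PP(Y>-y)\le e^{2y}\pi$ for all $y\ge0$.
\end{lem}

\Proof The first inequality is Anderson's, and it implies $\pi\ge e^{-\CC h}$. By Jensen's inequality,
\begin{equation}\label{jen}
a\,\EE(|\xi|^2\mid Y>0)\le\ln\bigl((1-2a)^{-n/2}/\pi\bigr),\qquad0<a<1/2 .
\end{equation}
Part (i) follows, because $\nabla_z\ln\pi=\EE(\xi\mid Y>0)/\sqrt{1-v}$ and $\partial_v\ln\pi=\EE(n-|\xi|^2\mid Y>0)/(2-2v)$.

In the regime \eqref{reg}, the bounds $|V_1|\le\|V\|\le|V|$ give $\pi=e^{-h/2+o(h)}$. Then \eqref{jen}, with $a$ close to $1/2$, gives $\EE(|V|^2\mid Y>0)\le(1+o(1))h$, while $|V|^2>h$ on $\{Y>0\}$. Rescaling the domain of integration by $\sqrt h$ and differentiating, we get
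\[
\partial_h\ln\pi=\frac1{2h}\EE\Bigl(n-\frac{\langle V,V-z\rangle}{1-v}\Bigm|Y>0\Bigr)\to-\frac12 .
\]
The same limit holds for $\lambda$, since $q'/q\to0$. For $y\ge-h/2$ we have $\PP(Y>y)=\pi(h+2y+y^2/h,v,z)$, and the last three assertions follow by integration in $h$. For $y>h/2$ the bound $\PP(Y>-y)\le e^{2y}\pi$ is trivial, as $\pi\ge e^{-h}$.\QED

The next lemma is Pickands' argument with a noncentrality parameter. Let $B_{\alpha/2}$ be a fractional Brownian motion with Hurst index $\alpha/2$, and let $\mathcal H(F)=\EE\exp\sup_{s\in F}(\sqrt2B_{\alpha/2}(s)-s^\alpha)$. We use the following known formulas; see \cite{Pic}, \cite[Chapter 12]{LLR} and \cite{Pit96}:
\begin{equation}\label{pick}
\Ha=\lim_{S\to\infty}\frac{\mathcal H([0,S])}S=\lim_{\delta\to0}\lim_{N\to\infty}\frac{\mathcal H(\{0,\delta,\dots,(N-1)\delta\})}{N\delta}.
\end{equation}

\begin{lem}\label{loc}
Assume \textbf{B} and \eqref{reg}. Let $R$ be a centered Gaussian process on a bounded interval $I\subset E$, whose increments have the same law as those of $X$, and such that $\sup_I|\Var R-(1-v)|=o(1/h)$. Put $x_I=\sqrt h\sup_I\|\vk R+z\|-h$.

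(i) Eventually $\EE\ell_3(x_I)\le\CC(|I|+q(h))\lambda(h,v,z)$.

(ii) Suppose that \eqref{LS} is uniform on an interval $E'$. There is $d>0$ such that, if $I\subset E'$, $|I|\le d$ and $|I|/q(h)\to\infty$, then $\PP(x_I>y)\sim e^{-y}|I|\lambda(h,v,z)$ for each fixed $y$.

(iii) Let $(R',I',h',v',z')$ be a second such system with $h'\ge h$. Suppose that $|I|$ and $|I'|$ are bounded and that $R,R'$ are jointly Gaussian with $|\Cov(R(s),R'(t))|\le1-c$. Then there is $c'>0$ such that, for fixed $y$, eventually $\PP(x_I>y,\,x_{I'}>y)\le e^{-(1/2+c')h}$.
\end{lem}

\Proof Write $q=q(h)$, $\pi=\pi(h,v,z)$ and $V=\vk R+z$. Fix $t\in I$, and for $t+qs\in I$ let $Y(s)=\sqrt h\|V(t+qs)\|-h$. By Lemma \ref{one}(i), replacing $v$ by $1-\Var R(t)$ multiplies $\pi$ by $1+o(1)$. So Lemma \ref{one}(ii) applies to $Y(0)$, up to this factor. Regression on $R(t)$ gives
\begin{equation}\label{regr}
V(t+qs)=V(t)-\frac{a(s)}h\,(V(t)-z)+\frac{\vk D(s)}{\sqrt h},
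\end{equation}
where $\vk D$ is independent of $V(t)$, $D(0)=0$ and, uniformly in $s,s'$,
\[
a(s)=(1+o(1))\,h\bigl(1-r(t,t+qs)\bigr)+o(1),\qquad\Var\bigl(D(s)-D(s')\bigr)\le2h\bigl(1-r(t+qs,t+qs')\bigr).
\]
If $a(s)\le h$, the triangle inequality yields
\begin{equation}\label{tri}
Y(s)\le(1-a(s)/h)\,Y(0)-a(s)+|a(s)||z|/\sqrt h+|\vk D(s)| .
\end{equation}

(i) Restrict $s$ to a fixed window $[0,S]$. By \textbf{B} and Potter's bounds, $a$ is bounded there and $\Var(D(s)-D(s'))\le\CC|s-s'|^{\alpha/2}$. Hence $D^*=\sup_s|\vk D(s)|$ has uniformly Gaussian tails. By \eqref{tri}, $Y(s)\le Y(0)+\CC+D^*$ when $Y(0)\le0$. Lemma \ref{one}(ii) gives, for $y\ge0$,
\[
\PP\bigl(\sup\nolimits_sY(s)>-y\bigr)\le2\pi\,\EE e^{2(y+\CC+D^*)}\le\CC e^{2y}\pi .
\]
Integrate this against $\ell_3'(-y)\le3e^{-3y}$, and cover $I$ by at most $1+|I|/q$ windows with $S=1$.

(ii) By Lemma \ref{one}(ii) it suffices to take $y=0$. On $[0,S]$ we now have $a(s)\to s^\alpha$ uniformly and $D\Rightarrow\sqrt2B_{\alpha/2}$. Consider values of $V(t)$ for which $Y(0)$ is bounded and $|V(t)|^2/h\to1$. The gradient $e$ of $\|\cdot\|$ at $V(t)$ satisfies $\langle e,V(t)\rangle=\|V(t)\|$ and $|e|\le1$, so $|e|\to1$. Taylor's formula in \eqref{regr} gives
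\[
Y(s)=Y(0)-a(s)+\langle e,\vk D(s)\rangle+o_{\PP}(1),\qquad\text{uniformly on }[0,S].
\]
By Lemma \ref{one}(ii), under the measure $\PP/\pi$ restricted to $\{|Y(0)|\le y_0\}$, the law of $Y(0)$ tends to $e^{-y}dy$ and $|V(t)|^2/h\to1$ in measure. The part of the event $\{\sup_sY(s)>0\}$ where $|Y(0)|>y_0$ has probability at most
\[
2\pi\bigl(e^{-y_0/2}+\EE(e^{2(\CC+D^*)};\,\CC+D^*>y_0)\bigr).
\]
Letting $y_0\to\infty$, we obtain $\PP(\sup_FY>0)\sim\mathcal H(F)\pi$ for closed $F\subset[0,S]$. With \eqref{pick} this gives the upper bound.

For the lower bound, choose $d$ so small that, for $s\ge1$ and $t+qs\in I$,
\[
cs^{\alpha/2}\le a(s)\le h/2,\qquad\Var D(s)\le3a(s).
\]
By \eqref{tri}, if $Y(0)>0$ and $Y(s)>0$, then $Y(0)>a(s)/4$ or $|\vk D(s)|>a(s)/2$. Therefore
\[
\PP(Y(0)>0,\ Y(s)>0)\le\CC\pi\exp(-cs^{\alpha/2}),
\]
and this bound is trivial for $s<1$. Split a grid of mesh $\delta q$ in $I$ into groups of $N$ consecutive points. At most $l$ pairs with lag $l$ start in a given group and end in a later one. Bonferroni's inequality gives
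\[
\liminf\frac{q\,\PP(x_I>0)}{|I|\,\pi}\ge\frac1{N\delta}\Bigl(\mathcal H(\{0,\dots,(N-1)\delta\})-\CC\sum_{l\ge1}le^{-c(l\delta)^{\alpha/2}}\Bigr).
\]
Now let $N\to\infty$ and then $\delta\to0$.

(iii) On this event, the field $\langle e,\vk R(s)\rangle+\langle e',\vk R'(t)\rangle$, where $e,e'\in\mathcal D$, exceeds $(2-o(1))\sqrt h$ somewhere. Its variance is at most $4-2c+o(1)$ and its expected supremum is bounded. Apply the Borell--TIS inequality \cite[Theorem 2.1.1]{AT}.\QED

\Proofof{Proposition \ref{first}} Lemma \ref{loc}(i), with $R=X$, $v=0$ and $z=0$, gives
\begin{equation}\label{up}
\PP\bigl(\sup\nolimits_I\chi^2_{\vk b}>h\bigr)\le\CC(|I|+q(h))\varphi(h)
\end{equation}
for all bounded intervals $I\subset E$ and large $h$. Let $\ve>0$. By \eqref{up} and \eqref{sub}, the intervals $I_j$ with $j>N$ contribute at most $\ve\varphi(u)$ to $\PP(M>u)$ if $N$ is large. The remaining intervals are covered by a compact interval $E'\subset E$ and at most two intervals of length $\ve$. The latter contribute at most $\CC\ve\varphi(u)$ for large $u$.

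On $E'$, formula \eqref{PRC} is \cite[Theorem 2.1]{LJ}. It also follows from Lemma \ref{loc}, by splitting $E'$ into short, slightly separated intervals and using Bonferroni's inequality. Since $w\ge c$, we have $J_g<\infty$, and we conclude by letting $E'\uparrow E$ and $\ve\to0$. Under \textbf{A} and \eqref{test}, cover the half-lines by unit intervals and use \eqref{sub} to compare the series with $I_g$.\QED

In the rest of this section we assume \textbf{B}, \textbf{U}, \textbf{L} and, by symmetry, that $[0,\infty)\subset E$. As in McCormick \cite{McC}, we center $X$ at its averages
\[
Z(\tau)=\frac1\tau\int_0^\tau X(s)\,ds .
\]

\begin{lem}\label{aver}
The function $\rho(T)=\min\{1/2,\ \sup_{|t-s|\ge T}r(s,t)\}$ satisfies \eqref{rho}. For any $\rho$ satisfying \eqref{rho}, the following hold uniformly as $\tau\to\infty$:
\begin{align}
|r(s,t)-\rho(\tau)|&\le\frac{o(1)}{\ln\tau}\ln\frac{4\tau}{|t-s|},&&\tau^{1/4}\le|t-s|\le2\tau,\label{a1}\\
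\Cov(X(t),Z(\tau))&=\rho(\tau\vee|t|)+o\bigl(1/\ln(\tau\vee|t|)\bigr),&&t\in E,\label{a2}\\
\Cov(Z(\tau'),Z(\tau))&=\rho(\tau)+o(1/\ln\tau),&&0<\tau'\le\tau.\label{a3}
\end{align}
\end{lem}

\Proof We first prove the three estimates for $\rho_0(\tau)=r(0,\tau)$. Summing \textbf{L} over dyadic scales gives \eqref{a1}. Let $T=\tau\vee|t|$. If $|t|\ge2\tau$, then $|t-s|\in[T/2,2T]$ for all $s\in[0,\tau]$, and \eqref{a2} follows. Otherwise $\tau\ge T/2$, and we average \eqref{a1}, with $T$ in place of $\tau$, over $s\in[0,\tau]$. The logarithm has a bounded average, and the points with $|t-s|<T^{1/4}$ contribute $O(T^{-3/4})$. Averaging \eqref{a2} gives \eqref{a3}.

Now, uniformly in $\tau'\ge\tau$,
\[
0\le\Var\bigl(Z(\tau)-Z(\tau')\bigr)=\rho_0(\tau)-\rho_0(\tau')+o(1/\ln\tau).
\]
Together with \textbf{L}, this proves the first assertion. Finally, any $\rho$ satisfying \eqref{rho} differs from $\rho_0$ by $o(1/\ln\tau)$.\QED

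We next treat boundaries that are constant on geometrically growing blocks. Let $E'\subset E$ be $\R$ or a closed half-line with $0$ in its interior. Fix $\eta\in(0,1)$ and $L\ge40$, and let $t_j=(1+\eta)^j-1$. The \emph{blocks} are the nondegenerate intervals $E'\cap\pm[t_j,t_{j+1}]$, $j\ge0$. For a block $B$ put
\[
\tau_0=e^{u/30},\qquad\tau_B=\tau_0\vee\max_{t\in B}|t|,\qquad v_B=\rho(\tau_B),\qquad R_B(t)=X(t)-Z(\tau_B),\quad t\in B .
\]
Let $s\in B$, $t\in B'$ and $\tau=\tau_B\vee\tau_{B'}$. Both $|s|\vee\tau_{B'}$ and $|t|\vee\tau_B$ lie in $[\tau/3,\tau]$. So Lemma \ref{aver} gives, uniformly as $u\to\infty$,
\begin{equation}\label{covR}
\Cov(R_B(s),R_{B'}(t))=r(s,t)-\rho(\tau)+o(1/\ln\tau).
\end{equation}

A \emph{configuration} $h$ is a finite family of blocks together with levels $h_B$ such that
\begin{equation}\label{conf}
u\vee\ln\tau_B\le h_B\le L\ln\tau_B .
\end{equation}
Take $W$ independent of $\vk X$, and define
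\[
x=\max_B\Bigl(\sqrt{h_B}\sup_B\|\vk X\|-h_B\Bigr),\qquad
\wt x=\max_B\wt x_B,\qquad\wt x_B=\sqrt{h_B}\sup_B\|\vk R_B+W(v_B)\|-h_B,
\]
\[
\lambda_B=\lambda(h_B,v_B,W(v_B)),\qquad\Lambda_h=\sum_B|B|\lambda_B,\qquad Q_h=1-\EE e^{-\Lambda_h}.
\]
Thus $\wt x$ arises from $x$ by replacing the averages of $\vk X$ with an independent Brownian motion. We first find the law of $\wt x$, and then show that the replacement causes a small relative error.

Let $\Omega_u$ be the event that $|W(v_B)|^2\le\sqrt{\rho(\tau_0)}\ln\tau_B$ for all blocks. We have $v_B\le\rho(\tau_0)\to0$. Only $O(u)$ blocks have $\tau_B=\tau_0$, and the other $\tau_B$ grow geometrically. Hence, for large $u$,
\[
\PP(\Omega_u^c)\le\CC\sum_B\tau_B^{-60}\le e^{-u}.
\]
On $\Omega_u$, the triples $(h_B,v_B,W(v_B))$ are uniformly in the regime \eqref{reg}, and by \eqref{covR} Lemma \ref{loc} applies to each $R_B$. Also, on $\Omega_u$,
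\begin{equation}\label{three}
\Lambda_{3h}\le\sum_B|B|\,\tau_B^{-1.4}\le\CC\tau_0^{-0.4}\to0 .
\end{equation}

\begin{lem}\label{poi}
Fix $y\in\R$. As $u\to\infty$, uniformly over configurations and on $\Omega_u$,
\[
\PP(\wt x>y\mid W)\sim1-\exp(-e^{-y}\Lambda_h).
\]
\end{lem}

\Proof All probabilities are conditional on $W$. Let $d$ be as in Lemma \ref{loc}(ii) and fix $\ve\in(0,1)$. Cut each block into equal pieces with lengths in $[c,d]$. In each piece keep the concentric closed subinterval of relative length $1-\ve$. Call these subintervals $I_j$, numbered so that their levels $h_j$ are nondecreasing. For $I_j\subset B$, let $x_j$ be the analogue of $\wt x_B$ on $I_j$, and let $p_j=|I_j|\lambda_B$. Then
\[
\sum_jp_j=(1-\ve)\Lambda_h,\qquad p_j=e^{-h_j/2+o(h_j)} .
\]
By Lemma \ref{loc}, $\PP(x_j>y')\sim e^{-y'}p_j$ for fixed $y'$, and the discarded parts change $\PP(\wt x>y)$ by at most $\CC\ve\Lambda_h$.

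Let $\kappa_{ij}$ be $\sqrt{h_ih_j}$ times the largest modulus of the covariance \eqref{covR} on $I_i\times I_j$. Let $x_j^\theta$ denote the $x_j$ after all covariances between different intervals have been multiplied by $\theta\in[0,1]$. We claim that
\begin{equation}\label{dsum}
\sum_{i<j}S_{ij}=o(\Lambda_h+\Lambda_h^2),\qquad S_{ij}:=\kappa_{ij}\sup_\theta\PP(x_i^\theta>y-1,\ x_j^\theta>y-1).
\end{equation}
Lemmas \ref{int} and \ref{loc}(i) give
\begin{equation}\label{pair}
S_{ij}\le\CC\kappa_{ij}e^{9\kappa_{ij}}p_ip_j .
\end{equation}
Let $\Delta$ be the distance between $I_i\subset B$ and $I_j\subset B'$, where $i<j$, and let $\tau=\tau_B\vee\tau_{B'}$. Fix $\Delta_0\ge1$ such that $|r(s,t)|\le1/200$ for $|t-s|\ge\Delta_0$. We distinguish three ranges.

\emph{Range $\Delta\le\Delta_0$.} Each $i$ has a bounded number of such partners, and $\kappa_{ij}\le\CC h_i$ by \eqref{conf}. The intervals are separated by gaps of fixed size, so \textbf{U} and Lemma \ref{loc}(iii) give $S_{ij}\le\CC h_ie^{-(1/2+c')h_i}=o(p_i)$. The total is $o(\Lambda_h)$.

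\emph{Range $\Delta_0<\Delta\le e^{h_j/4}$.} Here $9\kappa_{ij}\le h_j/20$. By \eqref{pair}, $S_{ij}\le p_ie^{-0.4h_j}\le p_ie^{-0.1u}\Delta^{-1.2}$. The total is again $o(\Lambda_h)$.

\emph{Range $\Delta>e^{h_j/4}$.} By \eqref{conf}, $\tau^{1/4}\le\Delta\le2\tau$. So \eqref{a1} and \eqref{covR} give $\kappa_{ij}\le o(1)\ln(4\tau/\Delta)$, and \eqref{pair} gives
\[
S_{ij}\le o(1)(\tau/\Delta)^{1/2}p_ip_j .
\]
Since $\Delta>e^{u/4}>2\tau_0$, we have $\tau>\tau_0$. Hence one of the blocks $B,B'$ has length at least $\eta\tau/2$. Sum first over the intervals in that block, using $\int_{|s|\le2\tau}(\tau/|s|)^{1/2}ds\le\CC\tau$. This shows that the pair $B,B'$ contributes at most $o(1)|B|\lambda_B|B'|\lambda_{B'}$. The total is $o(\Lambda_h^2)$, and \eqref{dsum} is proved.

Now apply Lemma \ref{int} with a function $\psi$ that decreases from $1$ to $0$ on $[y-\ve,y]$, and with one that does so on $[y,y+\ve]$. As $\max_jp_j\to0$, we get
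\[
\bigl|\PP(\wt x>y)-1+\exp(-e^{-y}\Lambda_h)\bigr|\le\CC\ve\Lambda_h+o(\Lambda_h+\Lambda_h^2),
\]
where $\CC$ does not depend on $\ve$. This proves the assertion uniformly on $\{\Lambda_h\le A\}$ for each fixed $A$.

If $\Lambda_h>A$, then by \eqref{three} and continuity there is $s\in[1,3]$ with $\Lambda_{sh}=A$. The levels $sh_B$ form a configuration with $3L$ in place of $L$, and raising the levels shrinks the event $\{\wt x>y\}$. Hence $\PP(\wt x>y)\ge1-\exp(-e^{-y}A)-o(1)$. Since $A$ is arbitrary, the lemma follows.\QED

\begin{lem}\label{blk}
Let $Q'=Q_h+e^{-u}$. As $u\to\infty$, uniformly over configurations,
\[
|\PP(x>0)-Q_h|\le o(Q')+\CC Q'^2 .
\]
\end{lem}

\Proof The variables $x$ and $\wt x$ are the suprema of the Gaussian fields
\[
U(B,t,e)=\sqrt{h_B}\langle e,\vk X(t)\rangle-h_B,\qquad\wt U(B,t,e)=\sqrt{h_B}\langle e,\vk R_B(t)+W(v_B)\rangle-h_B,
\]
where $t\in B$ and $e\in\mathcal D$. For $s\in B$ and $t\in B'$ let
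\[
\Delta(s,t)=\sqrt{h_Bh_{B'}}\,\bigl(r(s,t)-\Cov(R_B(s),R_{B'}(t))-v_B\wedge v_{B'}\bigr).
\]
The covariances of $U$ and $\wt U$ at the points $(B,s,e)$ and $(B',t,e')$ differ by $\Delta(s,t)\langle e,e'\rangle$. By \eqref{covR} and \eqref{conf}, $|\Delta|\le\ve/2$ for some $\ve=\ve(u)\to0$. So the variances of the increments between these points differ by at most $2\ve$.

Within one block we can say more. The processes $X$ and $R_B$ have the same increments, so that $2\Delta(s,t)=\Delta(s,s)+\Delta(t,t)$. Thus, for $B=B'$, the variances of the increments differ by
\[
\bigl|\Delta(s,s)\langle e,e-e'\rangle+\Delta(t,t)\langle e',e'-e\rangle\bigr|\le\ve|e-e'| .
\]

Let $N(B,t,e)=N_B(e)$, where the $N_B$ are independent of each other and of $(\vk X,W)$. Each $N_B$ is the sum of a standard normal variable and an independent L\'evy Brownian field on $\mathcal D$. Then $1\le\Var N_B(e)\le2$ and $\Var(N_B(e)-N_B(e'))=|e-e'|$. Hence the increments of $\sqrt\ve N$ dominate both discrepancies above. Fix $A\ge3$ and $|y|\le1$, and put
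\[
F(a)=\EE\ell_A\bigl(\sup(U+aN)-y\bigr),\qquad\wt F(a)=\EE\ell_A\bigl(\sup(\wt U+aN)-y\bigr).
\]
Lemma \ref{cmp}(i) gives
\begin{equation}\label{both}
F(a)\le e^{2A^2\ve}\wt F\bigl(\sqrt{a^2+\ve}\bigr),\qquad\wt F(a)\le e^{2A^2\ve}F\bigl(\sqrt{a^2+\ve}\bigr).
\end{equation}

For $a\le4$ we have
\[
\ell_A\bigl(\sup(\wt U+aN)-y\bigr)\le2\sum_Be^{3+12\sup|N_B|}\,\ell_3(\wt x_B).
\]
By Lemma \ref{loc}(i), the conditional expectation of the left side given $W$ is therefore at most $\min(1,\CC\Lambda_h)$ on $\Omega_u$. It follows that $\wt F(a)\le\CC Q'$ for $a\le4$. By \eqref{both}, also $F(a)\le\CC Q'$ for $a\le3$ and large $u$. These constants do not depend on $A$ or $y$.

Now take $a=0$ in \eqref{both}, and bound $F(\sqrt\ve)$ and $\wt F(\sqrt\ve)$ by Lemma \ref{cmp}(ii). We obtain
\begin{equation}\label{smooth}
|\EE\ell_A(x-y)-\EE\ell_A(\wt x-y)|\le o(Q')+\CC Q'^2 .
\end{equation}
For $\delta\in(0,1)$ and all real $s$,
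\[
\ell_A(s-\delta)-2e^{-A\delta}\ell_3(s)\le1_{\{s>0\}}\le\ell_A(s+\delta)+2e^{-A\delta}\ell_3(s).
\]
Use this with $s=x$ and $s=\wt x\pm2\delta$, together with \eqref{smooth} for $y=\mp\delta$. It shows that $\PP(x>0)$ lies between $\PP(\wt x>2\delta)$ and $\PP(\wt x>-2\delta)$, up to an error $(\CC e^{-A\delta}+o(1))Q'+\CC Q'^2$. By Lemma \ref{poi}, these two probabilities differ from $Q_h$ by at most $(\CC\delta+o(1))Q_h+\CC\PP(\Omega_u^c)$. Moreover, $\PP(\Omega_u^c)\le\CC ue^{-2u}=o(Q')$. Let $u\to\infty$, then $A\to\infty$, and then $\delta\to0$.\QED

To pass from blocks to the integral $\Lambda(u)$, we need to vary the time at which $\rho$ is evaluated. Call a measurable function $a:E'\to[0,\infty)$ a \emph{scale} if $|t|/9\le a(t)\le9|t|$ for $|t|\ge\tau_0$ and $a(t)\le9\tau_0$ otherwise. For measurable $h$ with $u\le h(t)\le L\ln(\tau_0\vee|t|)$, let
\[
\Lambda[h,a]=\int_{E'}\lambda\bigl(h(t),\rho(a(t)),W(\rho(a(t)))\bigr)\,dt,\qquad Q[h,a]=1-\EE e^{-\Lambda[h,a]} .
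\]

\begin{lem}\label{sca}
Uniformly in $h$ and in scales $a,a'$, we have $Q[h,a']=(1+o(1))Q[h,a]+o(\varphi(u))$.
\end{lem}

\Proof We interpolate as in Kahane \cite{Kah}. By monotone convergence, it suffices to prove a uniform estimate with $E'$ replaced by a bounded subinterval. Let $W'$ be an independent copy of $W$, and put
\[
Z_\theta(t)=\sqrt{1-\theta}\,W(\rho(a(t)))+\sqrt\theta\,W'(\rho(a'(t))),\qquad v_\theta(t)=(1-\theta)\rho(a(t))+\theta\rho(a'(t)).
\]
Let $\lambda_t=\lambda(h(t),v_\theta(t),Z_\theta(t))$, $\Lambda_\theta=\int\lambda_t\,dt$ and $Q_\theta=1-\EE e^{-\Lambda_\theta}$. Gaussian integration by parts and the heat equation $\partial_v\lambda+\frac12\Delta_z\lambda=0$ give
\[
\frac{dQ_\theta}{d\theta}=\frac12\iint\bigl(\rho(a(s)\vee a(t))-\rho(a'(s)\vee a'(t))\bigr)\,\EE\bigl(\langle\nabla_z\lambda_s,\nabla_z\lambda_t\rangle e^{-\Lambda_\theta}\bigr)\,ds\,dt .
\]
By Lemma \ref{one}(i), $|\nabla_z\lambda_t|\le\CC\sqrt{h(t)}\,\lambda_t$. Where $T=|s|\vee|t|\ge\tau_0$, the first factor of the integrand is $o(1/\ln T)$. This region contributes at most $o(1)\EE(\Lambda_\theta^2e^{-\Lambda_\theta})=o(Q_\theta)$.

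On the remaining square, \eqref{hyp} with $p=2$ and $v\le1/2$ gives $h(t)\EE\lambda_t^2\le e^{-0.6u}$. By the Cauchy--Schwarz inequality, the square contributes at most $\CC\tau_0^2e^{-0.6u}=o(\varphi(u))$. Gronwall's inequality finishes the proof.\QED

\Proofof{Theorem \ref{main}} \emph{Reductions.} By Lemma \ref{loc}(ii), $\PP(M>u)\ge c\varphi(u)$. Remove a short interval at the finite end of $E$, if there is one, and replace $g$ by $\min\{g(t),\,T+3\ln(1+|t|)\}$. By \eqref{up}, \eqref{mean} and \eqref{sub}, this changes $\PP(M>u)$ and $Q(u)$ by at most $\ve\varphi(u)$ for large $u$, provided that the interval is short enough and $T$ is large enough. It also leaves the finiteness of $M$ and of $\Lambda(u)$ a.s.\ unchanged. So we may work on a closed interval $E'$ as above and assume that $g(t)\le T+3\ln(1+|t|)$.

By Lemma \ref{one}(i),
\begin{equation}\label{and}
\lambda(h,v,z)\ge e^{-\CC hv}\lambda(h,0,0)\ge ce^{-\CC hv}\varphi(h),\qquad v\ge0 .
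\end{equation}
Suppose that $g(t)\le\frac32\ln|t|$ for arbitrarily large $|t|$. For such $t$, by \textbf{A} and \eqref{and}, the interval between $t/2$ and $t$ contributes at least $c_u|t|^{0.1}$ to $\Lambda(u)$. Hence $\Lambda(u)=\infty$. The same is true for the larger trend $g\vee\frac32\ln^+|t|$, and it is enough to prove that $M=\infty$ for that trend. So we may also assume that $g(t)\ge\frac32\ln|t|$ for large $|t|$.

\emph{The dichotomy for $\Lambda$.} As $|t|\to\infty$, we have $g(t)\to\infty$ and $W(\rho(|t|))\to0$. By Lemma \ref{one}(ii), for large $|t|$ the logarithmic $u$-derivative of the integrand of $\Lambda(u)$ lies in $[-1,-1/4]$ for all $u\ge1$. The integral over a bounded set is finite and tends to $0$ as $u\to\infty$. Thus the event $\{\Lambda(u)<\infty\}$ does not depend on $u$, and $\Lambda(u)\to0$ on it. This event depends only on the germ of $W$ at $0$. By Blumenthal's zero-one law, either $\Lambda(u)=\infty$ a.s.\ and $Q\equiv1$, or $\Lambda(u)<\infty$ a.s.\ and $Q(u)\to0$.

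\emph{Step trends.} Let $g^-$ and $g^+$ be equal on each block to the minimum and the maximum of $g$ there. For large $u$, the levels $u+g^\pm$ satisfy \eqref{conf} with $L=40$. Consider the scales
\[
a_0(t)=|t|,\qquad a_1(t)=\tau_B,\qquad a_2(t)=\tau_0\vee\min_{s\in B}|s|,\qquad t\in B .
\]
Then $Q(u)=Q[u+g,a_0]$. Put $Q^\pm=Q[u+g^\pm,a_1]$. On $\Omega_u$ we have $\partial_h\ln\lambda\in[-1,0]$ at the levels concerned, so
\[
Q^+-e^{-u}\le Q[u+g,a_1]\le Q^-+e^{-u}.
\]

We now compare $Q^-$ with $Q^+$ in the other direction. Call a block \emph{outer} if it lies in one of the half-lines of Condition \textbf{A}. Let $B$ be outer and let $B'$ be the next block away from $0$. Then $|B'|=(1+\eta)|B|$, and the values of $(g^-,a_2)$ on $B'$ are those of $(g^+,a_1)$ on $B$. So the contribution of $B'$ to $\Lambda[u+g^-,a_2]$ is $1+\eta$ times that of $B$ to $\Lambda[u+g^+,a_1]$.

This leaves the non-outer blocks and the first outer block on each side. They lie in a fixed compact set, have length $O(\eta)$, and satisfy $a_1=a_2=\tau_0$ for large $u$. On the non-outer blocks $g^+-g^-\le\omega(\eta)$, where $\omega(\eta)\to0$ as $\eta\to0$. The first outer blocks contribute at most $\CC\eta\varphi(u)$ in mean. Therefore
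\[
Q[u+g^-,a_2]\le(1+\eta)e^{\omega(\eta)}Q^++\CC\eta\varphi(u)+e^{-u},
\]
with $\CC$ independent of $\eta$. By Lemma \ref{sca} we may change the scales in the last two displays. Hence, for each $\ve>0$, there is $\eta$ such that
\begin{equation}\label{sand}
|Q^\pm-Q(u)|\le\ve\bigl(Q(u)+\varphi(u)\bigr)\quad\text{for large }u .
\end{equation}

\emph{The case $Q(u)\to0$.} The probability $\PP(M>u)$ lies between the crossing probabilities of the boundaries $u+g^+$ and $u+g^-$. Apply Lemma \ref{blk} to finite families of blocks increasing to $E'$. It shows that these probabilities are $Q^\pm+o(Q^\pm+e^{-u})$. By \eqref{sand}, $\PP(M>u)-Q(u)=o(Q(u)+\varphi(u))$. Since $\PP(M>u)\ge c\varphi(u)$, we obtain \eqref{cox}. In particular, $g$ is admissible.

\emph{The case $Q\equiv1$.} Fix $\eta$ so that \eqref{sand} holds with $\ve=1/4$. For large $u$ there is a finite family of blocks, with levels $h=u+g^+$, such that $Q_h\ge1/2$. Fix a small $c_0>0$. By \eqref{three}, $Q_{sh}=c_0$ for some $s\in[1,3]$. Lemma \ref{blk}, with $L=120$, gives
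\[
\PP(M>u)\ge c_0-\CC c_0^2-o(1)\ge c_0/2 .
\]
Thus $\PP(M=\infty)>0$.

Consider the linear span of the functions $(r(s,\cdot)-r(t,\cdot))z$, where $s,t\in E'$ and $z\in\R^n$. It is dense in the Cameron--Martin space of $\vk X$, because $X(t)-Z(\tau)\to X(t)$ in $L^2$. By \textbf{L}, its elements are $O(1/\ln|t|)$ at infinity. On $\{M<\infty\}$ we have $|\vk X(t)|=O(\sqrt{\ln|t|})$, so this event is invariant under translations by elements of the span. A measurable set that is invariant under a dense subspace of the Cameron--Martin space has probability $0$ or $1$; see \cite[Theorem 2.5.2]{Bog}. Hence $M=\infty$ a.s.\QED

\Proofof{Theorem \ref{crit}} Fix $\ve\in(0,1)$. We may replace $\rho$ by $\rho\wedge(\ve/4)$, which does not change $E_x$ for large $x$. Write $v=\rho(|t|)$, $h=u+g(t)$ and $\lambda_t=\lambda(h,v,W(v))$. Since $m(u,(1\pm\ve)u)\ge c\varphi(u)$, errors of size $o(\varphi(u))$ are negligible.

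\emph{Lower bound.} We show that
\begin{equation}\label{low}
\PP(M>u)\le e^{-u/2+o(u)}\quad\Longrightarrow\quad\PP(M>u)\ge(1+o(1))\,m(u,(1-\ve)u).
\end{equation}
Let $F=\{t\in E_{(1-\ve)u}:vg(t)\le(1-\ve/2)u\}$. On $E_{(1-\ve)u}\setminus F$ we have $g(t)>u\vee(2+\ve)\ln^+|t|$. By \eqref{sub}, this set contributes $o(\varphi(u))$ to $m$. On $F$ we have $vh\le(1-\ve/4)u$.

Fix $\delta\in(0,1)$. The hypothesis in \eqref{low} and Theorem \ref{main} give $\PP(\Lambda(u)>\delta)\le e^{-u/2+o(u)}$. By H\"older's inequality and \eqref{hyp}, uniformly in $t\in F$,
\[
\frac{\EE(\lambda_t;\Lambda(u)>\delta)}{\EE\lambda_t}\le\frac{\PP(\Lambda(u)>\delta)^{(p-1)/p}}{\pi(h,0,0)^{v(p-1)}}
\le\exp\Bigl(\frac{(p-1)u}2\Bigl(1-\frac\ve4-\frac1p+o(1)\Bigr)\Bigr).
\]
This tends to $0$ if $p$ is close to $1$. Therefore
\[
Q(u)\ge(1-\delta)\,\EE\bigl(\Lambda(u);\Lambda(u)\le\delta\bigr)\ge(1-\delta-o(1))\int_F\EE\lambda_t\,dt ,
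\]
and \eqref{low} follows from \eqref{mean} and Theorem \ref{main}.

\emph{Proof of (iii).} The interval between $t/2$ and $t$ lies in $E_x$ with $x=2\rho(|t|/2)\ln|t|=o(\ln|t|)$. So \textbf{A} and the hypothesis give $|t|e^{-g(t)/2}\le e^{o(\ln|t|)}$, that is, $g(t)\ge(2-o(1))\ln|t|$.

Choose $\vartheta<1<\omega$ with $\vartheta(1+\ve)>\omega^3$. Let $F'=E\setminus E_{(1+\ve)u}$ and $\mathcal A_t=\{|W(v)|^2>\vartheta v\sigma(t)\}$. Then
\begin{equation}\label{upp}
Q(u)\le(1+o(1))\,m(u,(1+\ve)u)+\PP\Bigl(\bigcup_{t\in F'}\mathcal A_t\Bigr)+\int_{F'}\EE(\lambda_t;\mathcal A_t^c)\,dt .
\end{equation}
For $j\ge0$, let $\sigma_j$ be the infimum of $\sigma$ over those $t\in F'$ for which $\omega^{-j-1}<v\le\omega^{-j}$. Such $t$ satisfy $\ln|t|\ge u\omega^j/2$. So \eqref{lll} gives $\inf_j\sigma_j/\ln(j+2)\to\infty$ as $u\to\infty$. By L\'evy's maximal inequality, the middle term of \eqref{upp} is at most
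\[
\sum_j2\PP\bigl(|\xi|^2>\vartheta\sigma_j/\omega\bigr)\le\CC\sum_je^{-\vartheta\sigma_j/(2\omega^2)}\le\CC e^{-\vartheta(1+\ve)u/(2\omega^3)}=o(\varphi(u)).
\]

For the last term, write $W(v)=vW(1)+\sqrt{v(1-v)}\,\xi$ with $\xi$ independent of $W(1)$. On $F'$ we have $vh\ge(1-o(1))\sigma(t)$. So the event $\mathcal A_t^c\cap\{\|W(1)\|^2>h\}$ forces
\[
|\xi|\ge\sqrt{vh}-\sqrt{\vartheta\sigma(t)}\ge c\sqrt{\sigma(t)} .
\]
Hence $\EE(\lambda_t;\mathcal A_t^c)\le\CC\varphi(h)e^{-c\sigma(t)}$. By \eqref{sub}, the last term of \eqref{upp} is at most $\CC\varphi(u)\sum_{j\ge u}e^{o(j)-cj}=o(\varphi(u))$.

Finally, \eqref{sub} gives $m(u,(1+\ve)u)\le e^{-u/2+o(u)}$. Thus $Q(u)\to0$, and Theorem \ref{main} yields admissibility and the upper bound. The lower bound then follows from \eqref{low}.

\emph{Proof of (i) and (ii).} In both parts $J_g<\infty$. Let $\Xi(u)$ be the integral in \textbf{C}$^*$ divided by $w(u)$, and fix $a>0$. On $\{g\le au\}$ the ratio $w(u+g)/w(u)$ is bounded, and it tends to $1$ pointwise. On $\{g>au\}$ we have $w(u+g)\asymp w(g)$. By dominated convergence,
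\begin{equation}\label{split}
\frac{m(u,au)}{\Ha G_{\vk b}\varphi(u)}=J_g+o(1)+\theta_u\,\Xi(au),\qquad c\le\theta_u\le\CC .
\end{equation}
Part (i) follows from \eqref{low} and \eqref{split}.

Now assume \textbf{C}$^*$. If $\sigma$ is bounded, then \eqref{test} holds and Proposition \ref{first} applies. If \eqref{lll} holds, note that $\int_{E_x}\varphi(1+g)$ grows at most polynomially in $x$. So (iii) and \eqref{split} give \eqref{PRC}.\QED

\Proofof{Theorem \ref{thr}} (i) By Proposition \ref{first}, \eqref{test} implies \eqref{PRC}, which implies admissibility. Suppose that $I_g=\infty$. Then the integral of $\varphi(1+g)$ already diverges on $\{g(t)\le3\ln(2+|t|)\}$. On this set $(1+g(t))\rho(|t|)$ is bounded. So \eqref{and} gives $\Lambda(1)=\infty$, and $M=\infty$ a.s.\ by Theorem \ref{main}.

(ii) Let $T\to\infty$ along a sequence on which $\rho(T)\ln T\to\infty$, and let $S_T=\sup_{[0,T]}\|\vk X\|$. Write $X(t)=c_T(t)Z(T)+R(t)$ with $R$ independent of $Z(T)$. By Lemma \ref{aver}, $\Var Z(T)\sim\rho(T)$ and $c_T\to1$ uniformly on $[0,T]$.

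Given $\vk R$, the function $\Phi(z)=\sup_{[0,T]}\|c_Tz+\vk R\|$ is convex. Almost everywhere its gradient has the form $c_T(t)e$ with $e\in\partial\mathcal D$, so $|\nabla\Phi|\ge b_n/2$. On each line parallel to the $i$th axis, $\Phi$ has at most two monotone pieces. Hence $\int|\partial_i\Phi|1_{\{a\le\Phi\le a+\delta\}}\,dz_i\le2\delta$. Integrating against the law of $\vk Z(T)$ and summing over $i$, we get
\begin{equation}\label{anti}
\PP(a\le S_T\le a+\delta)\le\CC\delta/\sqrt{\rho(T)},\qquad a,\delta\ge0 .
\end{equation}
In particular, $S_T$ has a continuous law. Since $r\to0$, Sudakov's minoration and Gaussian concentration show that the median of $S_T^2$ is at least $c\ln T$.

Choose $u_j\uparrow\infty$ such that $\ve(u)\le2^{-j-2}$ for $u\ge u_j$. Given $T_j$, define $h_j$ by $\PP(S_{T_j}^2>h_j)=2^{-j}$, $j\ge1$. Then $h_j\ge c\ln T_j$, and \eqref{anti} gives
\[
\PP\bigl(h_j<S_{T_j}^2\le h_j+u_j\bigr)\le\CC u_j\big/\sqrt{\rho(T_j)\ln T_j}.
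\]
Starting from $T_0=h_0=0$, take $T_j>T_{j-1}+1$ so large that the right side is at most $2^{-j-1}$ and $h_j\ge h_{j-1}+1$.

Let $g=h_1$ on $[0,T_1]$, let $g=h_{j+1}$ on $[T_j+1,T_{j+1}]$ for $j\ge1$, and interpolate linearly in between. For $t<0$ let $g(t)=h_1+3\ln(1+|t|)$. This trend satisfies \textbf{A}. It is admissible by the choice of $h_j$, \eqref{up} and the Borel--Cantelli lemma. Since $g\le h_j$ on $[0,T_j]$, for $u\in[u_{j-1},u_j]$ we have
\[
\PP(M>u)\ge\PP\bigl(S_{T_j}^2>h_j+u_j\bigr)\ge2^{-j-1}\ge\ve(u).
\]
\QED

\Proofof{Corollary \ref{ex}} The function $(1+\ln(1+x))^{-\beta}$ is completely monotone. So $r$ is a mixture of the correlation functions $e^{-a|t|^\alpha}$, $a>0$. We have $1-r(t)\sim|t|^\alpha$ at $0$, whence $w(u)=u^\gamma$. At infinity, $r(t)=(\alpha\ln t)^{-\beta}(1+O(1/\ln t))$. Thus \textbf{A}, \textbf{B}, \textbf{U} and \textbf{L} hold, and we may take $\sigma(t)=2\alpha^{-\beta}(\ln|t|)^{1-\beta}$ for large $|t|$. Since $I_g<\infty$ exactly when $\nu>1+\gamma$, the case $\beta\ge1$ follows from Theorem \ref{thr}(i).

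Let $\beta<1$, and put $y=\ln|t|$ and $\mu=\gamma+1-\nu$. For large $x$, the set $E_x$ is $\{y\le y_x\}$ with $y_x=(\alpha^\beta x/2)^{1/(1-\beta)}$. For large $|t|$ we have $e^{-g(t)/2}|dt|=y^{-\nu}dy$. So the hypotheses of Theorem \ref{crit}(iii) hold for every $\nu$.

If $\nu>1+\beta\gamma$, then $J_g<\infty$ and $p<\gamma$. The integral in \textbf{C}$^*$ is $O(u^{p\vee0}\ln u)=o(u^\gamma)$, and Theorem \ref{crit}(ii) applies.

If $\nu\le1+\beta\gamma$, then $p\ge\gamma$ and $p>\mu>0$. Fix $a>0$ and split $\int_{E_{au}}(u+g)^\gamma e^{-g/2}dt$ at $y=u\ln u$. The upper part is asymptotic to
\[
2\int_{u\ln u}^{y_{au}}(2y)^\gamma y^{-\nu}dy\sim c_\nu(au)^p .
\]
The lower part is at most $u^{\gamma\vee\mu+o(1)}$, which is $o(u^p)$ when $\nu<1+\beta\gamma$. When $\nu=1+\beta\gamma$ we have $\mu<\gamma=p$, and the lower part is $(J_g+o(1))u^\gamma+O((u\ln u)^\mu)\sim J_gu^\gamma$. It remains to take $a=1\pm\ve$ in Theorem \ref{crit}(iii) and let $\ve\to0$.\QED

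\section{Appendix}

Both lemmas rest on the Gaussian interpolation identity. If a Gaussian vector has a fixed mean and a covariance matrix $\Sigma+\theta\Delta$, and $\Phi$ is smooth with bounded derivatives, then
\begin{equation}\label{gi}
\frac d{d\theta}\EE\Phi=\frac12\sum_{a,b}\Delta_{ab}\,\EE\,\partial_a\partial_b\Phi .
\end{equation}
As in Chatterjee \cite{Cha}, we approximate a maximum by $\Theta(x)=\omega^{-1}\ln\sum_ae^{\omega x_a}$ and let $\omega\to\infty$. The derivatives $p_a=\partial_a\Theta$ form a probability vector, and $\partial_bp_a=\omega(p_a\delta_{ab}-p_ap_b)$. All fields below have continuous paths on compact index sets, so it suffices to treat finite index sets.

The first lemma is a smoothed form of the normal comparison lemma; compare \cite[Chapter 4]{LLR}.

\begin{lem}\label{int}
Let $R_1,\dots,R_m$ be centered, jointly Gaussian, continuous processes on compact intervals $I_1,\dots,I_m$. For $z_j\in\R^n$ and $h_j>0$ put
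\[
x_j=\sqrt{h_j}\sup_{I_j}\|\vk R_j+z_j\|-h_j,\qquad\kappa_{ij}=\sqrt{h_ih_j}\sup_{I_i\times I_j}|\Cov(R_i(s),R_j(t))| .
\]
Let $x_j^\theta$ be obtained by multiplying all covariances between different processes by $\theta\in[0,1]$. If $\psi:\R\to[0,1]$ is smooth with bounded derivatives, then
\[
\Bigl|\EE\prod_j\psi(x_j^\theta)-\prod_j\EE\psi(x_j)\Bigr|\le\sum_{i<j}\kappa_{ij}\int_0^\theta\EE\bigl|\psi'(x_i^s)\psi'(x_j^s)\bigr|\,ds .
\]
Moreover, $\EE\bigl(\ell_3(x_i^\theta)\ell_3(x_j^\theta)\bigr)\le e^{9\kappa_{ij}}\,\EE\ell_3(x_i)\,\EE\ell_3(x_j)$ for $i\ne j$.
\end{lem}

\Proof Each $x_j$ is the supremum of the Gaussian field $\sqrt{h_j}\langle e,\vk R_j(t)+z_j\rangle-h_j$ on $I_j\times\mathcal D$. The covariances between the $i$th and the $j$th field are at most $\kappa_{ij}$ in modulus. Apply \eqref{gi} to $\Phi=\prod_j\psi(\Theta_j)$, where $\Theta_j$ is the smoothed maximum of the $j$th field. Only mixed derivatives with respect to two different fields occur. For the pair $i,j$, their moduli sum to at most $|\psi'(\Theta_i)\psi'(\Theta_j)|$. This gives the first inequality. The second follows from the first with $m=2$, the bound $\ell_3'\le3\ell_3$ and Gronwall's inequality.\QED

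Part (i) of the next lemma is a multiplicative variant of the Sudakov--Fernique inequality, proved by the method of \cite{Cha}. Part (ii) combines log-concavity with the rotation argument of Fernique \cite{Fer}.

\begin{lem}\label{cmp}
Let $U,V,N$ be continuous Gaussian fields on a compact metric space, and let $\ell(x)=\ell_A(x-y)$ with $A>0$ and $y\in\R$.

(i) Suppose that $U$ and $V$ have the same mean, that their covariances differ by at most $\ve$, and that $\Var(U_a-U_b)\le\Var(V_a-V_b)$ for all $a,b$. Then
\[
\EE\ell(\sup U)\le e^{A^2\ve/2}\,\EE\ell(\sup V).
\]

(ii) Suppose that $N$ is centered and independent of $U$, and let $F(a)=\EE\ell(\sup(U+aN))$. Then
\[
F(a)\le F(0)+2aF(1)+64F(3)^2,\qquad0\le a\le1 .
\]
\end{lem}

\Proof (i) Let $\Delta=\Cov V-\Cov U$, and let $\psi(\theta)=\EE\ell(\Theta)$ along the interpolation from $U$ to $V$. By \eqref{gi},
\[
\psi'=\frac12\EE\Bigl(\ell''(\Theta)\sum_{a,b}\Delta_{ab}p_ap_b\Bigr)+\frac\omega4\EE\Bigl(\ell'(\Theta)\sum_{a,b}(\Delta_{aa}+\Delta_{bb}-2\Delta_{ab})p_ap_b\Bigr).
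\]
The second term is nonnegative and $|\ell''|\le A^2\ell$. So $\psi'\ge-A^2\ve\psi/2$, which gives the claim.

(ii) For a deterministic vector $z$, let $\Psi(z)=1-\EE\ell(\max(U+z))$. The function $\ln(1-\ell)$ is concave and decreasing, and the maximum is convex. Marginals of log-concave functions are log-concave by Pr\'ekopa's theorem \cite{Pre}, so $\Psi$ is log-concave. Hence $\Psi(aN)\ge\Psi(0)\Psi(N)^a$. Since $1-s^a\le2a(1-s)$ for $s\in[1/2,1]$, we obtain
\[
F(a)\le F(0)+2aF(1)+\PP(\Psi(N)<1/2).
\]

The set $\mathcal K=\{z:\Psi(z)\ge1/2,\ \Psi(-z)\ge1/2\}$ is convex and symmetric. By Markov's inequality, $p:=\PP(3N\notin\mathcal K)\le4F(3)$. Let $N'$ be an independent copy of $N$. Suppose that $N\notin\mathcal K$ and $N'\in\mathcal K/3$. Since $1+\sqrt2<3$, both vectors $(N\pm N')/\sqrt2$ then lie outside $\mathcal K/3$. These two vectors are independent copies of $N$, so
\[
\PP(N\notin\mathcal K)(1-p)\le p^2 .
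\]
Treating $p\le1/2$ and $p>1/2$ separately, we conclude that $\PP(\Psi(N)<1/2)\le\PP(N\notin\mathcal K)\le4p^2\le64F(3)^2$.\QED

\end{document}
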